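\documentclass[prd,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Sirr}{{\cal S}_{\rm irr}}
\newcommand{\av}[1]{\left\langle #1\right\rangle_w}

\begin{document}

\title{Irreducible entanglement in particle creation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The entanglement entropy of particle pairs created by a time-dependent
background depends on the variables used to define particles, and an
unrestricted choice can give it any value. We determine the part of it that no
later evolution of the background can remove. For a free scalar field with an
arbitrary time-dependent mass, and for any band of momenta, this irreducible
entropy equals the infimum over an explicit class of causal choices of
variables. It never decreases in time. It is given by a closed formula in the
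mode functions, up to an additive error bounded independently of the background
and of time. The formula extends to mixed and non-Gaussian initial states. In
de Sitter space, with $\nu^2=9/4-m^2/H^2$, the irreducible entropy per mode pair
grows by $2(\nu-1)$ per $e$-fold if $m^2<5H^2/4$, grows as the logarithm of the
number of $e$-folds if $m^2=5H^2/4$, and stays bounded for heavier fields. For
the massless field we also find the least entropy density of all modes together.
\end{abstract}

\maketitle

\section{Introduction}

A homogeneous background that changes in time creates particles in pairs of
opposite momenta \cite{Parker}. One would like to say how entangled the two
members of a pair are. This presupposes a division of the field into two
parties, and while the background is still changing no such division is given.

Lin, Chou and Hu \cite{LCH} made the difficulty explicit. Once a particle counter
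has been chosen, the von Neumann (vN) entropy of the ${\bf k}$ particles is
$g(n_k)=(n_k+1)\ln(n_k+1)-n_k\ln n_k$, where $n_k$ is the mean number counted.
The counter of the initial moment and the adiabatic counter give different
values, and a third set of variables gives zero. Campo and Parentani \cite{CP}
had found a similar dependence in the separability of inflationary
perturbations. Grain and Vennin \cite{GV} analyzed it for general linear
canonical transformations. Agullo, Bonga and Ribes Metidieri \cite{ABR} concluded
that the squeezing and entanglement of Fourier modes in inflation are
ambiguous. Recently Corichi and Cortez \cite{CC1,CC2} described squeezing as a
relation between two vacua and proposed a rule for selecting the reference. For
a massless field in de Sitter space the two standard references correspond to
entropies growing by $2$ and by $4$ per $e$-fold, while the de Sitter invariant
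one gives no entropy at all.

Here we select no reference. We ask instead how little entanglement can be left
when the background is continued, in any way whatever, to a static region where
particles are unambiguous. For one mode the answer is zero, because a single
oscillator can always be de-excited \cite{DLMV}. But all modes share one
background. We show that for a band of modes this leaves an irreducible entropy
$\Sirr$, and we compute it. The main result is Eq.~(\ref{main}). It replaces a
list of values for particular variables by a bound that holds for all causal
variables, and that is attained up to a constant.

Other rigorous bounds on particle creation are known. Those of Visser
\cite{Visser} limit it from above for a given history. Ageeva and Stepanov
\cite{AS} obtain lower bounds on moments of $\ln(1+n_k)$ from the trace identities
of scattering theory, for gravitons in a contraction and re-expansion of given
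depth and duration. Those bounds involve all momenta at once and concern a
complete history. Ours apply to each band, at each moment, for any mass, and
with the future left free.

Several ideas below come from elsewhere. That causality limits the matching of
a passive load over a band is the discovery of Bode and Fano in circuit theory
\cite{Bode,Fano}, developed for general loads by Helton \cite{Helton}. In our
problem the past plays the role of the load. The function ${\cal K}$ in
Eq.~(\ref{Kdef}) is a band-limited version of the entropy function introduced by
Bessonov and Denisov in spectral theory \cite{BD}. Other debts are noted where
they arise. To our knowledge the two-sided formula for the irreducible
entanglement, and the growth laws and mass threshold that follow from it, are new.

In Sec.~II we define causal counters and show that they describe exactly what
future backgrounds can achieve on a band. Section III contains the main result.
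In Sec.~IV we trace the irreducible entropy to the momentum dependence of the
quantum phase and obtain its exact asymptotics. Section V treats de Sitter
space, and Sec.~VI summarizes.

\section{Real scalar field with time-varying mass}

\subsection{Vacuum and particle counters}

We use the model of Ref.~\cite{LCH}, with $\hbar=1$. The mode functions obey
\begin{equation}
  \chi''+[\lambda+M^2(\eta)]\chi=0,\qquad \lambda=k^2. \label{mode}
\end{equation}
The function $M^2$ is real and locally integrable, and may have either sign. We
assume that $M^2-M_0^2$ is integrable at $\eta=-\infty$ for some constant
$M_0^2\ge0$. The in-mode $\chi_\lambda$ behaves there as
$e^{-i\omega\eta}/\sqrt{2\omega}$, with $\omega=\sqrt{\lambda+M_0^2}$. It extends
analytically to $\Imag\lambda>0$, where it decays toward the past.

Every solution $u$ of (\ref{mode}) satisfies
\begin{equation}
  (\Imag u^*u')'=-\Imag\lambda\,|u|^2. \label{flux}
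\end{equation}
Hence the Weyl function of the past, $Y_-(\lambda)=-\chi_\lambda'(\eta)/\chi_\lambda(\eta)$,
has
\begin{equation}
  \Imag Y_-(z)=\frac{\Imag z}{|\chi_z(\eta)|^2}\int_{-\infty}^{\eta}|\chi_z|^2d\bar\eta
  \quad(\Imag z>0),\qquad
  \rho_-\equiv\Imag Y_-(\lambda)=\frac{1}{2|\chi_\lambda(\eta)|^2}\quad(\lambda>0).
  \label{Yminus}
\end{equation}
The second equality is the Wronskian normalization. The function $\rho_-$ is
positive and continuous for $\lambda>0$.

A homogeneous and isotropic linear choice of variables at the moment $\eta$, or
\emph{counter}, is a choice of annihilation operators
\begin{equation}
  b_{\bf k}\propto\phi'_{\bf k}-Y_+(\lambda)\,\phi_{\bf k},\qquad
  \rho_+\equiv\Imag Y_+>0 .
\end{equation}
It corresponds to normalized mode data with $(f'/f)^*=Y_+$ and $|f|^2=1/(2\rho_+)$.
In the in-vacuum it registers $n=|f\chi'-f'\chi|^2$ particles, that is,
\begin{equation}
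  n=\frac{|Y_-+Y_+^*|^2}{4\rho_-\rho_+},\qquad
  1+n=\frac{|Y_-+Y_+|^2}{4\rho_-\rho_+}. \label{n}
\end{equation}
We put $n=\infty$ where $\rho_+=0$. The entanglement entropy between ${\bf k}$ and
$-{\bf k}$ is $g(n)$ \cite{LCH}. From $n/(1+n)\le n\ln(1+1/n)\le1$ we have
\begin{equation}
  \ln(1+n)+\frac{n}{1+n}\le g(n)\le\ln(1+n)+1. \label{gb}
\end{equation}

A \emph{band} is specified by a bounded probability density $w(\lambda)$ with
compact support $B\subset(0,\infty)$. We write $\av{X}=\int wX\,d\lambda$ and
\begin{equation}
  {\cal S}[Y_+]=\av{g(n)} .
\end{equation}
If $w\propto\sqrt\lambda$ on a momentum shell, ${\cal S}$ is the entropy of
Ref.~\cite{LCH} in that shell divided by the number of mode pairs. The choice
$Y_+=-Y_-^*$ gives ${\cal S}=0$ in every background.

\subsection{Causal counters}

Continue $M^2$ beyond $\eta$ in any way such that $M^2-M_1^2$ is integrable at
$+\infty$ for some constant $M_1^2\ge0$. The Wronskian is conserved, so the number
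of particles found in the far future is (\ref{n}) with $Y_+=u'(\eta)/u(\eta)$,
where $u\sim\exp(i\sqrt{\lambda+M_1^2}\,\eta)$ at late times. We call this an
\emph{out-counter}. For $\Imag\lambda>0$ the solution $u$ decays toward the
future, and (\ref{flux}) gives $\Imag Y_+>0$.

An analytic map of the upper half plane into itself is called a Herglotz
function. Such a function has finite boundary values almost everywhere. We call a
counter \emph{causal} if $Y_+$ is the boundary value of a Herglotz function of
$\lambda$, and we define
\begin{equation}
  \Sirr(\eta)=\inf_{Y_+\ {\rm causal}}{\cal S}[Y_+]. \label{def}
\end{equation}

Every out-counter is causal. So are the two counters compared in Ref.~\cite{LCH},
the initial one $Y_+=i\sqrt{\lambda+M_0^2}$ and the adiabatic one
$Y_+=i\sqrt{\lambda+M^2(\eta)}$ of Ref.~\cite{KME}. A linear canonical
transformation that does not depend on $k$ acts on $Y_+$ by a real M\"obius map and
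preserves the class. Thus $\Sirr$ is unaffected by rescaling the field, adding a
total derivative to the action, or changing the time variable.

Let $P_z(\lambda)=\Imag z/(\pi|\lambda-z|^2)$ be the Poisson kernel. A positive
harmonic function is at least the Poisson integral of its boundary values. For
a Herglotz function $F$ this gives
\begin{equation}
  \int P_z\Imag F\,d\lambda\le\Imag F(z),\qquad
  \int P_z|F|^{1/2}d\lambda\le\sqrt2\,|F(z)|^{1/2}. \label{poisson}
\end{equation}
The second inequality is Kolmogorov's. It follows by considering
$\Real(-iF)^{1/2}\ge|F|^{1/2}/\sqrt2$. We shall also use the Herglotz
representation, and its consequence $|F(z)|\le{\rm const}\,(1+|z|^2)/\Imag z$.

\subsection{Causal counters as future backgrounds}
\label{complete}

Out-counters are known to be dense among Herglotz functions inside the half
plane \cite{Hur}. We need convergence of the entropy, which depends on boundary
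values. Let $Y_+$ be causal with ${\cal S}[Y_+]<\infty$. We approximate it in four steps.

(i) Replace $Y_+$ by $Y_++i\delta$. The new value of $1+n$ is at most
$2(1+n)+\delta/(2\rho_-)$. By dominated convergence the entropy converges as
$\delta\to0$.

(ii) At fixed $\delta$, replace $Y_+(\lambda)$ by $Y_+(\lambda+i\epsilon)$. On $B$ we now have
$g(n)\le{\rm const}+2\ln(1+|Y_+(\lambda+i\epsilon)|)$, which is uniformly integrable
by (\ref{poisson}). The entropy therefore converges as $\epsilon\to0$. Since the
imaginary part is now at least $\delta$, uniform approximation on $B$ suffices for
the remaining steps.

(iii) By the Herglotz representation, $Y_+$ is a locally uniform limit in the
half plane of finite sums $c+\sum_jc_j/(t_j-\lambda)$, with $c,t_j$ real and
$c_j>0$. The shift by $i\epsilon$ turns each point mass into a Poisson kernel,
which we cut off smoothly far from $B$. The counter is thus a uniform limit on $B$ of
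\begin{equation}
  c+\frac1\pi\int\frac{\varrho(t)\,dt}{t-\lambda-i0}+\frac{i\delta}{\mu}\sqrt{\lambda+\mu^2},
  \label{approx}
\end{equation}
with $\varrho\ge0$ smooth and compactly supported, and $\mu$ so large that the
support lies above $-\mu^2$.

We use the following case of Marchenko's inverse scattering theorem
\cite{Marchenko}. If $q(p)$ is smooth, even, positive, and equal to $1$ outside a
compact set, there is an integrable potential $V$ on the half line, without
Dirichlet bound states, whose Jost function has modulus $q^{-1/2}$. Its Weyl
function $Y_V$ has a purely absolutely continuous measure, with $\Imag Y_V=p\,q(p)$
for $p>0$. Take $p=\sqrt{\lambda+\mu^2}$ and $q=1+\mu\varrho/(\delta p)$. Then $Y_V$ is
the out-counter of the future $M^2=\mu^2-V$. Comparing Herglotz representations
shows that (\ref{approx}) is $(\delta/\mu)Y_V$ plus a real constant.

(iv) It remains to realize the maps $Y\mapsto\gamma^2Y-\gamma d$, with $\gamma>0$ and
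$d$ real. A narrow pulse in $M^2$ approximates the kick $\phi'\to\phi'+v\phi$. Apply
kicks $v_1=(\gamma-1)/t$ and $v_2=(d-v_1)/\gamma$, separated by a time $t$ during which
$M^2=0$. Multiplying the three transfer matrices gives
\begin{equation}
  \begin{pmatrix}\gamma&0\\ d&1/\gamma\end{pmatrix}+O(t)
\end{equation}
uniformly on $B$. Inserting this before a future with out-counter $Y$ produces
$\gamma^2Y-\gamma d$ as $t\to0$.

We conclude that \emph{$\Sirr(\eta)$ equals the infimum, over all continuations of
$M^2$ beyond $\eta$, of the entanglement entropy left in the band in the far future.}

\section{Irreducible entanglement entropy}

\subsection{Monotonicity and a two-sided formula}

Take a causal counter at $\eta_2>\eta_1$. Let $u$ solve (\ref{mode}) with
$u'/u=Y_+(\lambda)$ at $\eta_2$. By (\ref{flux}), $\Imag u^*u'$ is positive at $\eta_1$
whenever $\Imag\lambda>0$. So $u'/u$ at $\eta_1$ is again a causal counter, and by
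conservation of the Wronskian it registers the same $n$. Therefore
\begin{equation}
  \Sirr(\eta_1)\le\Sirr(\eta_2). \label{second}
\end{equation}
No averaging over phases is involved.

To evaluate $\Sirr$, fix any $z$ in the upper half plane and define
\begin{equation}
  {\cal K}(\eta)=\ln\Imag Y_-(z)-\av{\ln\rho_-}
  =\ln\!\left[\frac{\Imag z}{|\chi_z(\eta)|^2}\int_{-\infty}^{\eta}|\chi_z|^2d\bar\eta\right]
  +\av{\ln 2|\chi_\lambda(\eta)|^2}. \label{Kdef}
\end{equation}
Let $D=\av{\ln(w/P_z)}$, which depends only on the band and on $z$. For $X\ge0$,
Jensen's inequality applied to $XP_z/w$ gives
\begin{equation}
  \av{\ln X}\le D+\ln\int_BP_zX\,d\lambda. \label{jensen}
\end{equation}

For a causal counter, $F=Y_-+Y_+$ and $-1/F$ are Herglotz functions. By (\ref{n}),
on the positive axis
\[
  \Imag(-1/F)=\frac{\rho_-+\rho_+}{|F|^2}\ge\frac{1}{4\rho_-(1+n)} .
\]
At the point $z$ we have $\Imag(-1/F)\le1/\Imag F\le1/\Imag Y_-$. The first
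inequality in (\ref{poisson}) now yields a constraint whose right-hand side does
not involve the counter:
\begin{equation}
  \int_0^\infty\frac{P_z(\lambda)\,d\lambda}{4\rho_-(1+n)}\le\frac{1}{\Imag Y_-(z)} .
  \label{budget}
\end{equation}
Taking $X=1/[4\rho_-(1+n)]$ in (\ref{jensen}), we find for every causal counter
\begin{equation}
  \av{\ln(1+n)}\ge{\cal K}-D-\ln4. \label{lower}
\end{equation}

In the other direction, the second inequality in (\ref{poisson}) and
(\ref{jensen}) with $X=|F|^{1/2}$ give
\begin{equation}
  \av{\ln|F|^2}\le4D+\ln\!\left(4|F(z)|^2\right). \label{logF}
\end{equation}
Choose the constant counter $Y_+=-Y_-(z)^*$, which is causal. Then
$\rho_+=\Imag Y_-(z)$ and $F(z)=2i\Imag Y_-(z)$, so (\ref{n}) and (\ref{logF}) give
\begin{equation}
  \av{\ln(1+n)}\le{\cal K}+4D+\ln4. \label{upper}
\end{equation}
Combining (\ref{lower}) and (\ref{upper}) with (\ref{gb}), we arrive at the main result.
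\emph{For every background, every moment $\eta$, every band and every $z$ with $\Imag z>0$,}
\begin{equation}
  \boxed{\;{\cal K}(\eta)-D-\ln4\;\le\;\Sirr(\eta)\;\le\;{\cal K}(\eta)+4D+\ln4+1\;}
  \label{main}
\end{equation}

If $w$ is uniform on $[\lambda_0-\Delta,\lambda_0+\Delta]$, take $z=\lambda_0+i\Delta$. Then
$D=\ln\pi+\pi/2-2$, and
\begin{equation}
  -2.2<\Sirr-{\cal K}<5.3
\end{equation}
whatever the position and width of the band and however many particles have been
created. The counter that achieves the upper bound does not depend on $k$. So the
best causal variables are, within a constant, a combination of the field and its
momentum at the same point of space.

Suppose in particular that $|M^2|\le\Lambda$ up to the time $\eta$, as in parametric
resonance. With $L^2$ norms on $(-\infty,\eta)$, the Sobolev inequality and
(\ref{mode}) give
\[
  |\chi_z(\eta)|^2+|\chi_z'(\eta)|^2\le{\rm const}\left(\|\chi_z\|^2+\|\chi_z''\|^2\right)
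  \le{\rm const}\,\|\chi_z\|^2 .
\]
By (\ref{Yminus}) this says $1+|Y_-(z)|^2\le{\rm const}\,\Imag Y_-(z)$. Hence $|Y_-(z)|$
is bounded above and $\Imag Y_-(z)$ is bounded below, uniformly in time. Applying
(\ref{main}), and (\ref{logF}) with $F=Y_-+i\omega$, we obtain
\begin{equation}
  \Sirr=\av{\ln|\chi_\lambda(\eta)|^2}+O(1),\qquad {\cal S}[i\omega]=\Sirr+O(1),
  \label{bounded}
\end{equation}
with errors that depend only on $w$ and $\Lambda$. In a bounded background, then,
all but a bounded amount of the entropy per mode pair found in Ref.~\cite{LCH} is
irreducible.

\subsection{Stimulated creation and complex fields}

Let the in-modes ${\bf k}$ and $-{\bf k}$, labeled 1 and 2, start in an arbitrary
joint state, with finite mean occupation $N_0$ per mode. We keep the symbol $n$ for
the vacuum value (\ref{n}) and write $n=\sinh^2r$. After local phase rotations, the
passage to the counter's variables multiplies the quadratures $x_1-x_2$ and
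$p_1+p_2$ by $e^{-r}$, and their conjugates by $e^{r}$. Initially
$\langle x_1^2+p_1^2+x_2^2+p_2^2\rangle=2(2N_0+1)$.

The variances of the two squeezed quadratures therefore sum to at most
$4(2N_0+1)e^{-2r}$. We use the uncertainty relation of Frank and Lieb \cite{FL},
\[
  h(x_1|2)+h(p_1|2)\ge\ln2\pi+S(1|2),
\]
where $h$ is the differential entropy conditioned on mode 2 and $S(1|2)$ is the
conditional vN entropy. As in Ref.~\cite{SH}, we bound $h(x_1|2)\le h(x_1-x_2)$ and
$h(p_1|2)\le h(p_1+p_2)$, and then bound each by the entropy of a Gaussian with the
same variance. This gives
\[
  -S(1|2)\ge2r-\ln[2e(2N_0+1)] .
\]
The final occupation of mode 1 obeys $N_1+1\le e^{2r}(2N_0+1)$, so
$S(1)\le g(N_1)\le2r+\ln[e(2N_0+1)]$. Finally $1+n\le e^{2r}\le4(1+n)$.

Thus any entanglement measure $E$ lying between the coherent information
$-S(1|2)$ and the marginal entropy $S(1)$ satisfies
\begin{equation}
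  |E-\ln(1+n)|\le\ln[4e(2N_0+1)]. \label{stim}
\end{equation}
The distillable entanglement and the entanglement of formation are examples.
Independence of the initial state for linear entropy growth is known from
Ref.~\cite{DPH}. What we need from (\ref{stim}) is that it is uniform in the counter.
\emph{If $N_0$ is bounded on the band, the infimum of $\av{E}$ over causal counters
obeys (\ref{main}) with each side relaxed by $\ln[4e(2\sup N_0+1)]$.}

A complex field obeying (\ref{mode}) contains two particle--antiparticle pairs for
each $({\bf k},-{\bf k})$. Its vacuum entropies are twice those above.

\section{Phase information}

The vacuum wave function of a mode pair is proportional to
$\exp(-iY_-^*|\phi_{\bf k}|^2)$, so $\Real Y_-$ specifies its phase. For a single
pair this phase can be absorbed into the counter. We now show that its variation
across the band cannot be absorbed.

\subsection{Dispersion of the phase}
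\label{disp}

Suppose that, as $\eta$ approaches some final time, there are real $c(\eta)$ and
$C(\eta)>0$ such that
\begin{equation}
  \varepsilon(\lambda)\equiv\frac{Y_-(\lambda)-c}{C}-\lambda\longrightarrow0, \label{linear}
\end{equation}
uniformly on $B$ and at each point $\lambda=iy$ with $y>0$. The constant $C$ is the
slope of the phase with respect to $k^2$. In this regime we can close the gap in
(\ref{main}).

Take $z=iy$. Then $\Imag Y_-(z)=Cy[1+o(1)]$, and $\rho_-/C\to0$ uniformly on $B$.
By (\ref{budget}),
\[
  \av{\frac1{1+n}}\le\frac{\sup_B(4\rho_-w/P_z)}{\Imag Y_-(z)}\longrightarrow0,
\]
uniformly over causal counters. From (\ref{gb}) and (\ref{lower}) it follows that
\begin{equation}
  \Sirr\ge1+\av{\ln\frac{C}{4\pi\rho_-w}}-\av{\ln(1+\lambda^2/y^2)}+o(1).
\end{equation}
The third term is as small as we like for large $y$.

For the converse let $G(\lambda)=\int w(t)\,dt/(t-\lambda)$. The Cauchy--Schwarz
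inequality gives $|G|^2<\Imag G/\Imag\lambda$ in the upper half plane, so
$-1/G-\lambda$ is Herglotz. Choose
\[
  Y_+=-c+C(-1/G-\lambda).
\]
On the band $\rho_+=\pi Cw/|G|^2$, and (\ref{n}) becomes
\[
  1+n=\frac{C\,|1-\varepsilon G|^2}{4\pi\rho_-w}.
\]
The boundary values of $G$ are square integrable because $w$ is. Hence
$\av{\ln|1-\varepsilon G|}\le\av{|G|}\sup_B|\varepsilon|\to0$. Using (\ref{gb}) once
more, we find that \emph{under the hypothesis (\ref{linear}),}
\begin{equation}
  \Sirr=1+\av{\ln\frac{C}{4\pi\rho_-w}}+o(1). \label{exact}
\end{equation}
The same argument shows that the constant $\ln4$ in (\ref{lower}) cannot be reduced.

\subsection{No band can be disentangled}

The lower bound in (\ref{main}) is uninformative when creation is weak, so we treat
positivity separately. Let $M^2=M_0^2$ before some time $\eta_0$, put $T=\eta-\eta_0>0$,
and suppose that $\Sirr(\eta)=0$.

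There is then a sequence of causal counters with $Y_+\to-Y_-^*$ almost everywhere
on $\{w>0\}$. The Khinchin--Ostrowski theorem \cite{HJ} states that uniformly bounded
analytic functions whose boundary values converge on a set of positive measure
converge to an analytic function with the limiting boundary values on that set.
Applied to $(Y_+-i)/(Y_++i)$, it gives a Herglotz function $Y_+$ equal to $-Y_-^*$
almost everywhere on $\{w>0\}$.

Up to a constant phase, $\sqrt{2\omega}\,\chi_\lambda(\eta)$ equals
$j(\omega)=u_1-i\omega u_2$. Here $u_1,u_2$ are the values at $\eta$ of the solutions
with data $(1,0)$ and $(0,1)$ at $\eta_0$. They are real entire functions of $\lambda$,
and so is
\[
  \Pi(\lambda)=j(\omega)j(-\omega)=u_1^2+\omega^2u_2^2 .
\]
On $\{w>0\}$ we have $-1/(Y_-+Y_+)=i/(2\rho_-)=i\Pi/(2\omega)$. By uniqueness of
boundary values this holds throughout the upper half plane.

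The growth bound for Herglotz functions and the reality of $\Pi$ now give
$|\Pi|\le{\rm const}\,(1+|\lambda|)^3/|\Imag\lambda|$ off the real axis. Averaging the
subharmonic function $|\Pi|^{1/2}$ over unit disks shows that $\Pi$ is a polynomial.
As $\omega\to+\infty$ we have $j(\omega)e^{i\omega T}\to1$, so $\Pi\equiv1$. Thus $j$ is an
entire function of exponential type without zeros, and must be $e^{-i\omega T}$.

Consequently $u_1=\cos\omega T$ and $u_2=\omega^{-1}\sin\omega T$. Their zeros are the
Neumann--Dirichlet and Dirichlet--Dirichlet spectra on $(\eta_0,\eta)$. By Borg's
theorem these two spectra determine the potential \cite{Marchenko}, so
$M^2=M_0^2$ almost everywhere on that interval.

Hence \emph{once a background that was exactly static has changed at all, $\Sirr>0$
in every band.} No later evolution can bring the entropy arbitrarily close to
zero, and the variables of Ref.~\cite{LCH} in which the pairs are separable are
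not causal. This is an instance of the known rigidity of reflectionless operators
\cite{Remling}. It is consistent with the existence of nontrivial backgrounds that
create no particles \cite{LM}, since those are not exactly static before any finite time.

\section{Entanglement in cosmological particle creation}

\subsection{A scalar field of any mass in de Sitter space}

A minimally coupled field $\Phi$ in a flat Friedmann--Robertson--Walker universe
obeys (\ref{mode}), with $\chi=a\Phi$ and $M^2=m^2a^2-a''/a$. In de Sitter space put
$\tau=-\eta=1/(aH)$. Then $M^2=(1/4-\nu^2)/\tau^2$, and the in-vacuum is the
Bunch--Davies state. For real $\nu$, up to a constant phase,
\begin{equation}
  \chi_\lambda=\sqrt{\frac{\pi\tau}{4}}\,H^{(1)}_\nu(k\tau),\qquad
  Y_-=\frac{1/2-\nu}{\tau}+k\,\frac{H^{(1)}_{\nu-1}(k\tau)}{H^{(1)}_\nu(k\tau)} .
\end{equation}
As $x\to0$ we have $H^{(1)}_\nu(x)\sim-(i/\pi)\Gamma(\nu)(2/x)^\nu$ for $\nu>0$, and
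$H_0^{(1)}(x)\sim(2i/\pi)\ln x$. So (\ref{linear}) holds as $\tau\to0$, with
$C=\tau/[2(\nu-1)]$ for $\nu>1$ and with $C=\tau\ln a$ for $\nu=1$. In both cases
$\rho_-\sim2\pi(k\tau/2)^{2\nu}/[\tau\Gamma(\nu)^2]$. Inserting these in (\ref{exact}) gives
\begin{align}
  \Sirr&=2(\nu-1)\av{\ln\frac{2aH}{k}}+1+\av{\ln\frac{\Gamma(\nu)^2}{4\pi^2(\nu-1)k^2w}}+o(1),
  && m^2<\tfrac54H^2, \label{light}\\
  \Sirr&=\ln\ln a+1-\av{\ln(2\pi^2k^2w)}+o(1), && m^2=\tfrac54H^2. \label{crit}
\end{align}

For $m^2>5H^2/4$ we use (\ref{main}). All solutions are now square integrable at
$\tau=0$, so the integral in (\ref{Kdef}) stays finite. It remains to bound
$|\chi_\lambda/\chi_z|$ for $\lambda\in B$. For $0<\nu<1$ both functions behave as nonzero
multiples of $\tau^{1/2-\nu}$, and for $\nu=0$ as nonzero multiples of $\sqrt\tau\ln\tau$.
For imaginary $\nu$ we have $\chi_\lambda=O(\sqrt\tau)$ and
$\chi_z=\sqrt\tau\,[A_+\tau^\nu+A_-\tau^{-\nu}+o(1)]$. The limit of $\Imag\chi_z^*\chi_z'$
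is proportional to $|A_+|^2-|A_-|^2$, and it is nonzero by (\ref{flux}). So
$|\chi_z|/\sqrt\tau$ is bounded below. In all three cases ${\cal K}$ is bounded above, and
with (\ref{second}) we get
\begin{equation}
  \lim_{a\to\infty}\Sirr<\infty,\qquad m^2>\tfrac54H^2. \label{heavy}
\end{equation}

The threshold $\nu=1$ is where the endpoint $\eta=0$ changes from the limit-point to
the limit-circle case. For comparison, the initial counter $Y_+=ik$ gives
$1+n\propto a^{2\nu+1}$ at late times for $\nu>1/2$. For $1/2<\nu<1$ all but a bounded part
of that growing entropy can be removed. For the massless field, $\nu=3/2$, the
irreducible growth is exactly one unit per $e$-fold, against the $2$ and $4$ of the
standard references. By (\ref{stim}), Eqs.~(\ref{light})--(\ref{heavy}) hold up to
bounded terms for every initial state with bounded occupation on the band.

\subsection{The massless field at finite times}

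For $m=0$ the minimum can be found exactly at every time. In units $aH=1$,
\[
  Y_-+1=\frac{\lambda}{1-ik},\qquad -\frac1{Y_-+1}=-\frac1\lambda+\frac ik .
\]
The number (\ref{n}) is unchanged when $Y_-$ and $Y_+$ are replaced by $-1/(Y_-+1)$ and
$Z=-1/(Y_+-1)$. The counter is causal exactly when $Z$ is Herglotz. With
$\beta=\ln(1+1/n)$,
\begin{equation}
  e^{-\beta}=|R|^2,\qquad R=\frac{kW-i}{kW+i},\qquad W=Z-\frac1\lambda. \label{R}
\end{equation}
This is the reflection coefficient of a resistor in series with a capacitor, the
load of Bode and Fano \cite{Bode,Fano}. Their theorem assumes a matching network
that is passive as a function of $k$. Futures with a mass need not be of that
kind, so we give a proof for all $Z$ that are Herglotz in $\lambda$.

By Fatou's lemma we may replace $Z(\lambda)$ by $Z(\lambda+i\epsilon)$. This function is
continuous and $O(1+|\lambda|^2)$ in the closed upper half plane. Let $b(k)\not\equiv0$
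be smooth, with compact support in $(0,\infty)$ and $0\le b\le\beta/2$. Define
\begin{equation}
  \sigma(\lambda)=\frac2\pi\int_0^\infty\frac{b(t)\,dt}{t^2-\lambda},\qquad
  \theta=e^{ik\sigma},\qquad A=\sigma(0), \label{theta}
\end{equation}
so that $|\theta|=e^{-b}$ for $k>0$. Consider
\[
  \Psi=\frac{4\sin^2(k\sigma/2)}{\lambda}\,W+\frac{2\sin k\sigma}{k^3}-\frac{2A-A^2}{\lambda}.
\]
The poles at $\lambda=0$ cancel. At infinity $\sigma\sim-\sigma_\infty/\lambda$, with
$\sigma_\infty=(2/\pi)\int b\,dt$. So $\Psi$ is bounded and analytic in the upper half plane.

On the negative axis, and on the positive axis where $b=0$, the function $\sigma$ is
real. There the coefficient of $W$ is nonnegative and the other terms are real, so
$\Imag\Psi\ge0$. Where $b>0$, put $\zeta=R/\theta$, so that $|\zeta|\le1$. Substituting
$W=i(1+R)/[k(1-R)]$ gives
\[
  \Imag\Psi=\frac{2}{k^3}\Real\frac{(1-\zeta)(1-\theta)}{1-\zeta\theta}\ge0 .
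\]
The sign follows because the fraction vanishes for $\zeta=1$, and otherwise its
reciprocal is $\frac12[\frac{1+\zeta}{1-\zeta}+\frac{1+\theta}{1-\theta}]$, which has positive
real part.

By the maximum principle $\Imag\Psi\ge0$ in the half plane. As $y\to\infty$,
$Z(iy)=i\gamma y+o(y)$ with $\gamma\ge0$, and hence
$y\Imag\Psi(iy)\to2A-A^2-\gamma\sigma_\infty^2$. Thus $A\le2$. Taking the supremum over
$b$ and restoring units,
\begin{equation}
  \int_0^\infty\frac{dk}{k^2}\,\ln\!\left(1+\frac1{n_k}\right)\le\frac{2\pi}{aH}. \label{BF}
\end{equation}

Conversely, let $\beta\ge0$ satisfy (\ref{BF}) and not vanish almost everywhere. Use
(\ref{theta}) with $b=\beta/2$. Then $J=i(1+\theta)/(1-\theta)$ is Herglotz in $k$, obeys
$J(-k^*)=-J(k)^*$, and has a point mass $2/A\ge1$ at $k=0$. Therefore
\[
  J+\frac1k=\gamma k+\int\frac{k\,d\mu(t)}{t^2-k^2}
\]
with $\gamma\ge0$ and a positive measure $\mu$. So $Z=(J+1/k)/k$ is Herglotz in $\lambda$,
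and it gives $R=\theta$. \emph{The spectra of causal counters are thus exactly those
obeying (\ref{BF}).}

The entanglement entropy per comoving volume is $(4\pi^2)^{-1}\int k^2g(n_k)\,dk$. As a
function of $\beta$, the entropy $g$ has derivative $-\upsilon(\beta)$, where
$\upsilon(\beta)=\beta/[4\sinh^2(\beta/2)]$. This decreases from $\infty$ to $0$, so $g$ is
convex in $\beta$. For each $k$, the combination $k^2g+k_*^4\beta/k^2$ is therefore least when
\[
  \upsilon(\beta)=(k_*/k)^4 .
\]
This spectrum is the minimizer once $k_*$ is chosen to saturate (\ref{BF}). Integration
by parts gives $\int\beta\,dk/k^2=I/k_*$ and $\int k^2g\,dk=k_*^3I/3$, where
\[
  I=\int_0^\infty\upsilon^{1/4}d\beta
   =\Gamma(5/4)\sum_{j=0}^\infty\binom{2j}{j}\frac{4^{-j}}{(j+1/4)^{5/4}}\approx5.91 .
\]
Hence $k_*=IaH/(2\pi)$, and \emph{the least entanglement entropy per physical volume,
over all causal choices of variables, is}
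\begin{equation}
  s_{\rm min}=\frac{I^4}{96\pi^5}\,H^3\approx0.0415\,H^3. \label{smin}
\end{equation}
The initial counter of Ref.~\cite{LCH} has $n_k=(aH/k)^4/4$. It saturates (\ref{BF}), but
gives the larger density $H^3/(6\pi)\approx0.0531\,H^3$.

\section{Summary Remarks}

\subsection{What survives the choice of variables}

1. Among all variables the entanglement entropy can be made to vanish. Among causal
variables its infimum on a band is $\Sirr$, which is also the infimum of the entropy
that a future background can leave there.

2. $\Sirr$ never decreases. It is positive in every band once an exactly static
background has changed.

3. In every background $\Sirr$ equals ${\cal K}$ up to a constant fixed by the band,
Eq.~(\ref{main}). For excited initial states the constant grows only logarithmically
with the initial occupation.

4. In bounded backgrounds the usual entropy is irreducible up to a constant,
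Eq.~(\ref{bounded}). In de Sitter space it is not. There the irreducible entropy
diverges if and only if $m^2\le5H^2/4$, with the asymptotics (\ref{light}) and (\ref{crit}).

\subsection{Scope of the results}

We have treated free fields in homogeneous and isotropic backgrounds, and
entanglement between opposite momenta, not between regions of space. For a general
background we determine $\Sirr$ only up to the constant in (\ref{main}). The lower
bounds cover every cosmological continuation with an out-region of the kind
described in Sec.~II\,B. The continuations that approach them use masses of
unrestricted size and sign, and are not required to satisfy Einstein's equations
or any energy condition. The minimum (\ref{smin}) is attained by a causal counter and
bounds the outcome of every such continuation, but we have proved approximation by
actual backgrounds only on compact bands.

\end{document}
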